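\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cH}{\mathcal H}
\newcommand{\ee}{\mathbf e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\age}{\operatorname{age}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Non-abelian $p$-adic Berglund-H\"ubsch Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

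\begin{document}

\begin{abstract}
Berglund-H\"ubsch duality is expected to survive when a group of
diagonal symmetries is enlarged by permutations of the variables. We
construct the duality map in this generality and show that, over a
$p$-adic field, it exchanges Dwork's Frobenius with a Galois action on
the twisted sectors. This extends a theorem of Aldi and
Peruni\v{c}i\'c to non-abelian groups and proves a conjecture of
Ebeling and Gusein-Zade on orbifold E-functions. For diagonal groups we
also prove the conjecture of Aldi and Peruni\v{c}i\'c that Frobenius
counts the points of crepant resolutions.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Berglund and H\"ubsch \cite{BH} produced mirror pairs by transposing
the exponent matrix $A$ of an invertible polynomial
$W_A(x_1,\ldots,x_n)$. A group $G$ of diagonal symmetries of $W_A$ has
a dual group $G^T$ of symmetries of $W_{A^T}$, and the state spaces of
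the Landau-Ginzburg orbifolds $(W_A,G)$ and $(W_{A^T},G^T)$ are mirror
to each other \cite{Kre,Kra,Bor}. Aldi and Peruni\v{c}i\'c \cite{AP1}
realized these spaces through the differential $d+\pi\,dW_A$, where
$\pi^{p-1}=-p$, and thereby gave them a Frobenius operator. Their main
theorem says that, for $p>\det A$, a rescaling of this operator
commutes with the duality.

Takahashi proposed to enlarge $G$ by a group $S$ of permutations of the
variables, and to take $(W_{A^T},G^T\rtimes S)$ as the mirror of
$(W_A,G\rtimes S)$. Ebeling and Gusein-Zade \cite{EG1} found that this
can fail, and introduced the \emph{parity condition}
\begin{equation}\label{eq:PC}
\dim(\C^n)^{S'}\equiv n \pmod 2
\end{equation}
for all subgroups $S'\subseteq S$. They conjectured
\cite[Conjecture 3]{EG3} that under this condition the orbifold
E-functions are mirror to each other, and even that this holds on each
\emph{level}, that is, over each conjugacy class of $S$.

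We construct the duality map $\Delta$ with no parity assumption. It is
an isomorphism
\[
\cH^{a,b}(A,G\rtimes S)\cong\widetilde\cH^{\,n-a,b}(A^T,G^T\rtimes S)\,,
\]
where the tilde indicates an explicit twist by signs. The twist
disappears exactly when \eqref{eq:PC} holds for the subgroups generated
by two commuting elements, and the conjecture follows. Away from the
identity level, $\Delta$ is a finite Fourier transform that mixes the
twisted sectors.

Our main result, Theorem~\ref{thm:main}, describes the arithmetic of
$\Delta$ at every prime $p$ not dividing $|S|\det A$. The state space
carries two commuting semilinear operators. One is Dwork's Frobenius
$\Phi$ on the fixed loci. The other, $\Phi^\vee$, is the Galois action
on the sectors, weighted by values of the $p$-adic gamma function at
the phases of the group element. We prove that
\[
\Delta\Phi=\Phi^\vee\Delta\,\varepsilon\,,\qquad
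\Delta\Phi^\vee=\Phi\Delta\,\varepsilon^{-1}
\]
for an explicit diagonal operator $\varepsilon$, and that $\Delta$
commutes with $\Phi\Phi^\vee$. For trivial $S$, the last assertion is
the commutation relation of \cite{AP1}. We work in cohomology
throughout, and do not consider products.

The closest earlier result on non-abelian state spaces that we know of
is due to Clawson, Johnson, Morais, Priddis and White \cite{CJMPW}.
They obtain a mirror map under two technical hypotheses, which they
verify for $S$ cyclic of prime order. Certain Fermat polynomials are
treated in \cite{PWW,BI}, and Euler characteristics for cyclic $S$ in
\cite{EG2}. Further cases are proved or surveyed in \cite{EG3}. These
works are over $\C$. On the arithmetic side, for trivial $S$, Aldi and
Peruni\v{c}i\'c \cite{AP2} introduced two partial Frobenius operators,
essentially the inverses of ours, and found their eigenvalues when
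$\det A$ divides $p-1$. They conjectured \cite{AP2,AP3} that in the
Calabi-Yau case one of them counts the points of any crepant
resolution. They proved this for elliptic curves, diagonal K3 surfaces,
and diagonal hypersurfaces with pairwise coprime weights. We prove it
in general, in a form that needs no congruence condition on $p$.

Section 2 explains how a permutation folds $A$ into a smaller matrix.
Sections 3 and 4 provide bases for the twisted sectors, which are used
in Section 5 to define $\Delta$. Section 6 contains the $p$-adic
analysis, and Section 7 the main theorem. We count points in Section 8
and close with three examples in Section 9.

\section{Invertible Polynomials and Permutations}

Vectors are columns, and $e_1,\ldots,e_n$ is the standard basis. To an
$n\times n$ matrix $A$ of non-negative integers we attach the monomials
$z_i=\prod_jx_j^{A_{ij}}$ and the polynomial $W_A=\sum_iz_i$. Following
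the classification in \cite{KS}, as stated in \cite[Section 2]{EG3}, we
call $W_A$ \emph{invertible} if it is a sum, in disjoint sets of
variables, of
\begin{enumerate}
\item \emph{chains} $x_1^{a_1}x_2+\cdots+x_{l-1}^{a_{l-1}}x_l+x_l^{a_l}$
with $l\ge1$ and $a_l\ge2$, and
\item \emph{loops} $x_1^{a_1}x_2+\cdots+x_l^{a_l}x_1$ with $l\ge2$,
where for even $l$ we require $a_1a_3\cdots a_{l-1}>1$ and
$a_2a_4\cdots a_l>1$.
\end{enumerate}
Here $a_i=A_{ii}\ge1$. Then $\det A>0$, and $W_A$ has degree $1$ for
unique positive weights $q_i$ of the variables. We say that $A$ is
\emph{Berglund-H\"ubsch} if $W_A$ and $W_{A^T}$ are both invertible,
and we fix such an $A$.

\begin{remark}\label{rem:smooth}
In any characteristic not dividing $\det A$, the origin is the only
critical point of an invertible $W_A$. Indeed, all $z_i$ vanish at a
critical point, since $x_j\partial_jW_A=\sum_iA_{ij}z_i$. If $x_i\ne0$,
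then $x_{i+1}=0$, and $\partial_{i+1}W_A=0$ forces $a_{i+1}=1$ and
$x_{i+2}\neq0$. Iterating gives a contradiction on chains and on loops.
\end{remark}

Draw an arrow $i\to j$ if $i\neq j$ and $A_{ij}\ne0$. Each vertex has
at most one successor and at most one predecessor. A set of vertices is
\emph{closed} if no arrow leaves it. The group of diagonal symmetries
is
\[
G_A=\{g\in(\Q/\Z)^n\mid Ag=0\}\,.
\]
The formula $\pair hg=h^TAg$, evaluated on lifts to $\Q^n$, is a
perfect pairing $G_{A^T}\times G_A\to\Q/\Z$. The annihilator of a
subgroup $G\subseteq G_A$ is denoted by $G^T$. When an element of
$\Q/\Z$ is used as a number, we mean its representative in $[0,1)$. The
sum of the entries of a vector $v$ is $|v|$.

\begin{lemma}\label{lem:support}
Let $g\in G_A$ and $h\in G_{A^T}$. The complement of $\supp g$ and the
set $\supp h$ are closed. If the two supports are disjoint, then
$\pair hg=0$.
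\end{lemma}

\begin{proof}
An arrow $i\to j$ gives $a_ig_i+g_j=0$ and $a_jh_j+h_i=0$, which proves
the first claim. Consequently a non-zero term $h_iA_{ij}g_j$ has $j$ in
both supports.
\end{proof}

Let $S$ be a group of permutations whose matrices commute with $A$. It
acts on $G_A$ and $G_{A^T}$ and preserves the pairing. A permutation
preserving $W_A$ automatically commutes with $A$, unless it reverses a
quadratic loop $x_1x_2+\cdots+x_lx_1$. We do not allow such reversals.

Fix $\sigma\in S$, and let $C$ be its set of cycles, including those of
length one. If $i\to j$, a power of $\sigma$ fixes $i$ if and only if
it fixes $j$, so the cycles of $i$ and $j$ have equal length. We can
therefore define the \emph{folded matrix} $B$, indexed by $C$, by
\[
B_{cd}=\sum_{j\in d}A_{i_0j}=\sum_{i\in c}A_{ij_0}
\qquad(i_0\in c,\ j_0\in d)\,.
\]
The folding of $A^T$ is $B^T$. The stabilizer in $\langle\sigma\rangle$
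of a chain acts trivially on it, and that of a loop acts by rotations.
So a chain folds to the same chain, and a loop folds to a loop with the
same periodic sequence of exponents or to a monomial $x^{a+1}$. Thus
$B$ is Berglund-H\"ubsch. The matrix $N$ given by
$(Ng)_c=\sum_{i\in c}g_i$ satisfies
\begin{equation}\label{eq:fold}
NA=BN\,,\qquad AN^T=N^TB\,.
\end{equation}

For $\bar g\in G_B$, let $G_A[\bar g]$ be the group of elements of
$G_A$ that vanish on every cycle $c$ with $\bar g_c=0$. A \emph{reduced
lift} of $\bar g$ is an element $g\in G_A[\bar g]$ with $Ng=\bar g$.
The use of $1-\sigma$ below is in the spirit of \cite{EG2}.

\begin{lemma}\label{lem:lifts}
The map $N\colon G_A\to G_B$ is onto, with kernel $(1-\sigma)G_A$. The
reduced lifts of $\bar g\in G_B$ form a coset of
$(1-\sigma)G_A[\bar g]$.
\end{lemma}

\begin{proof}
Multiplication of lifts by $A$ identifies $G_A$ with $\Z^n/A\Z^n$. By
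\eqref{eq:fold}, $N$ identifies the $\sigma$-coinvariants of this group
with $\Z^C/B\Z^C\cong G_B$. Now let $R$ be the union of the cycles in
$\supp\bar g$. Its complement is closed, so $A$ is block triangular and
$G_A[\bar g]=G_{A_R}$, where $A_R$ is the principal submatrix on $R$.
The same argument applied to $A_R$ gives the second claim.
\end{proof}

\section{Monomial Bases}

Let $\K$ be a field of characteristic zero and let $\pi\in\K^*$. In
this section $W_B=\sum z_i$ is any invertible polynomial in $l$
variables, and $f=\sum m_iz_i$ with positive integers $m_i$. Let
$\Omega^\bullet$ denote polynomial forms, put $d_f=d+\pi\,df\wedge$,
and set
\[
H(f)=\Omega^l/d_f\Omega^{l-1}\,,\qquad
\Omega(f)=\Omega^l/df\wedge\Omega^{l-1}\,.
\]
Both spaces are $\K$ if $l=0$. The partial derivatives of $f$ form a
regular sequence. Hence $\Omega(f)$ is the graded space associated with
the filtration of $H(f)$ by weighted degree, where $x_i$ and $dx_i$
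have degree $q_i$, and its Poincar\'e polynomial is
$\prod(t^{q_i}-t)/(1-t^{q_i})$. In particular both spaces have
dimension $\mu=\prod(q_i^{-1}-1)$, and the degrees in $\Omega(f)$ have
average $l/2$.

For $v\in\Q^l$ with $B^Tv\in\Z^l$ let
\[
[v]=x^{B^Tv}\,\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_l}{x_l}\,.
\]
This form has degree $|v|$, and it is regular if and only if all
entries of $B^Tv$ are positive. Let $\iota_i$ be contraction with
$x_i\partial_{x_i}$, and let $\iota'_i=\sum_j(B^{-1})_{ji}\iota_j$ be
contraction with $z_i\partial_{z_i}$. Then
\begin{align}
d_f\iota'_i[v]&=v_i[v]+\pi m_i[v+e_i]\,,\label{eq:rel1}\\
d_f\iota_i[v]&=(B^Tv)_i[v]+\pi\sum_jm_jB_{ji}[v+e_j]\,.\label{eq:rel2}
\end{align}
The contracted forms are regular if $[v]$ is. The form $\iota_i[v]$ is
also regular if $(B^Tv)_i=0$ and the other entries of $B^Tv$ are
positive.

A \emph{matching} of a set $P$ of vertices is a set $M$ of arrows
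inside $P$ such that each element of $P$ lies on exactly one of them.
Given $h\in G_{B^T}$ and a matching $M$ of the complement of $\supp h$,
let $v(h,M)\in[0,1]^l$ equal $h$ on $\supp h$, $1$ on the tails of $M$,
and $0$ on the heads. The next statement is a reformulation of
Kreuzer's basis \cite{Kre}; compare \cite[Corollary 6.3]{AP1}. We give
a proof because its first step is needed again in Section 6.

\begin{proposition}\label{prop:basis}
The forms $[v(h,M)]$ are a basis of $H(f)$ and of $\Omega(f)$.
\end{proposition}

\begin{proof}
For $v\ge0$, the form $[v]$ is regular exactly when every vertex lies
in $\supp v$ or has its predecessor there. So the given forms are
regular. We show first that they span $H(f)$.

Start from any regular $[v]$. As long as some $v_i<0$, use
\eqref{eq:rel1} to replace $[v]$ by a multiple of $[v+e_i]$. After
that, as long as some $v_i>1$, use it to replace $[v]$ by a multiple of
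$[v-e_i]$, which is regular because the support is unchanged. We may
thus assume $v\in[0,1]^l$. Let $h$ be the class of $v$ in $G_{B^T}$.
Since $\supp h$ is closed, every vertex with $v_j=0$ has a predecessor
at which $v$ equals $1$.

Call $i$ \emph{free} if $v_i=1$ and $i$ has no successor at which $v$
vanishes. If there is no free vertex, then $v=v(h,M)$ for some $M$. If
$i$ is free, all entries of $B^T(v-e_i)$ other than the $i$-th are
positive. Applying the relations to $v-e_i$, we obtain the following in
$H(f)$.
\begin{enumerate}
\item If $i$ has a predecessor $j$ with $v_j>0$, then $[v]=0$ by
\eqref{eq:rel1}.
\item If $i$ has no predecessor, then $[v]=0$ by \eqref{eq:rel2}.
\item If $i$ has a predecessor $j$ with $v_j=0$, then
$a_im_i[v]=-m_j[v-e_i+e_j]$ by \eqref{eq:rel2}, and the predecessor of
$j$ is free for the new vector.
\end{enumerate}
Repeating (3) moves the free vertex backwards, two steps at a time. On
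a chain we end in case (1) or (2). On a loop of even length we end in
case (1), at the latest when $j$ is the successor of the original $i$.
On a loop of odd length $r$, the only other possibility is that $v$
reads $1,0,1,\ldots,0,1$ going backwards from $i$. Then $r$ moves
return to $v$ and give $a_1\cdots a_r[v]=-[v]$, so again $[v]=0$.

Next we count the pairs $(h,M)$, which can be done on each chain or
loop separately. On a loop there are $a_1\cdots a_l-(-1)^l-1$ non-zero
$h$, all of full support, and $h=0$ admits $1+(-1)^l$ matchings. The
total is $a_1\cdots a_l$. On a chain, $a_{k+1}\cdots a_l$ elements $h$
vanish on the first $k$ vertices, and the zero set of $h$ must be an
initial segment of even length. The total is
$\sum_{k=0}^l(-1)^ka_{k+1}\cdots a_l$. In both cases the relations
$a_iq_i=1-q_{i+1}$ (with $q_{l+1}=0$ on a chain) show that the total is
$\mu$. So we have a basis of $H(f)$.

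Finally, $|v(h,M)|+|v(-h,M)|=l$, so the degrees of our forms add up to
$\mu l/2$. This is the smallest possible sum for a basis of the
filtered space $H(f)$, and a basis attaining it induces a basis of the
associated graded space.
\end{proof}

\section{Twisted Sectors}

Assume that $\K$ contains the $(\det A)$-th roots of unity, and fix an
injective character $\ee\colon(\det A)^{-1}\Z/\Z\to\K^*$. An element
$\gamma=g\sigma$ of $G_A\rtimes S$ acts on $\K^n$ by
$(\gamma x)_i=\ee(g_i)x_{\sigma^{-1}(i)}$. Let $V_\gamma$ be its fixed
space, $n_\gamma=\dim V_\gamma$, and $H_\gamma=H(W_A|_{V_\gamma})$. An
element $\delta$ maps $H_\gamma$ to $H_{\delta\gamma\delta^{-1}}$ by
$(\delta^{-1})^*$. In particular, $t\in G_A$ maps $H_{g\sigma}$ to
$H_{(g+(1-\sigma)t)\sigma}$, and so acts on
\[
\cH_\sigma(A)=\bigoplus_{g\in G_A}H_{g\sigma}\,.
\]
Let $O_\sigma=\bigwedge^{\rm top}\K^C$ be the orientation line of the
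set of cycles of $\sigma$. We let $G_A$ act trivially on it, while
$\tau\in S$ maps $O_\sigma$ to $O_{\tau\sigma\tau^{-1}}$. For an
$S$-stable subgroup $G\subseteq G_A$, the \emph{state space} and its
twisted version are
\[
\cH(A,G\rtimes S)=\Big(\bigoplus_{g\sigma}H_{g\sigma}\Big)^{G\rtimes S},
\qquad
\widetilde\cH(A,G\rtimes S)=
\Big(\bigoplus_{g\sigma}H_{g\sigma}\otimes O_\sigma\Big)^{G\rtimes S},
\]
with sums over $G\rtimes S$. Each is a direct sum of \emph{levels},
indexed by the conjugacy class of $\sigma$ in $S$.

Fix $\sigma$, with folded matrix $B$. A \emph{label} is a triple
$\xi=(\bar g,\bar h,M)$, where $\bar g\in G_B$ and $\bar h\in G_{B^T}$
have disjoint supports and $M$ is a matching of the remaining vertices
of $B$. Reversing the arrows gives a label $\xi^T=(\bar h,\bar g,M^T)$
for $A^T$.

Let $g$ be a reduced lift of $\bar g$ and let
$I=C\setminus\supp\bar g$. The space $V_{g\sigma}$ consists of the
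vectors that are constant on each cycle in $I$ and zero elsewhere. In
the resulting coordinates $x_c$,
\begin{equation}\label{eq:restriction}
W_A|_{V_{g\sigma}}=\sum_{c\in I}|c|\prod_{d\in I}x_d^{B_{cd}}\,.
\end{equation}
Since $I$ is closed, $W_{B_I}$ is invertible and $G_{B_I^T}$ consists
of the elements of $G_{B^T}$ supported in $I$. By
Proposition~\ref{prop:basis}, the forms
\[
\omega_{\xi,g}=[v(\bar h,M)]\in H_{g\sigma}\,,
\]
with $\xi$ running over the labels with first entry $\bar g$, are a
basis of $H_{g\sigma}$.

To fix signs, choose orderings of $\supp\bar g$ and $\supp\bar h$, and
use them for both $\xi$ and $\xi^T$. In $\omega_{\xi,g}$ we list first
$\supp\bar h$, and then the tail and the head of each arrow of $M$. Let
$o_\xi\in O_\sigma$ be the wedge product of the cycles in
$\supp\bar g$ followed by this same list. The order of the arrows does
not matter.

\begin{lemma}\label{lem:sectors}
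Let $g$ and $h$ be reduced lifts of $\bar g$ and $\bar h$, and let
$t\in G_A$.
\begin{enumerate}
\item The vector $\ee(\pair ht)\,t\cdot\omega_{\xi,g}$ depends on
$(t,g)$ only through $g+(1-\sigma)t$.
\item $\cH_\sigma(A)=\bigoplus_\xi\cH_\xi$, where $\cH_\xi$ has the
basis $t\cdot\omega_{\xi,g}$, with $g$ fixed and $t$ running over
representatives of $G_A/G_A^\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $g+(1-\sigma)t=g'+(1-\sigma)t'$, with $g'$ reduced. By
Lemma~\ref{lem:lifts}, $g'-g=(1-\sigma)r$ for some $r\in G_A[\bar g]$.
Hence $t=t'+r+u$ with $u$ fixed by $\sigma$, say $u=N^T\bar u$ with
$\bar u\in G_B$. The element $r$ fixes $V_{g\sigma}$ pointwise, so
$r\cdot\omega_{\xi,g}=\omega_{\xi,g'}$, and $\pair hr=0$ by
Lemma~\ref{lem:support}. The element $u$ multiplies $\omega_{\xi,g'}$
by $\ee(-\pair{\bar h}{\bar u})$, which is $\ee(-\pair hu)$ by
\eqref{eq:fold}. This proves (1). Part (2) follows because
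$g+(1-\sigma)t$ runs once through the fiber of $N$ over $\bar g$.
\end{proof}

The \emph{phases} of $\gamma=g\sigma$ are the $n$ numbers
$\theta\in[0,1)$ that measure, in full turns, the arguments of its
eigenvalues on $\C^n$. Their sum is $\age\gamma$. With $\bar g=Ng$, a
cycle $c$ of length $m$ contributes the phases
\begin{equation}\label{eq:phases}
\frac{\bar g_c+k}{m}\,,\qquad 0\le k<m\,.
\end{equation}
Hence $\age\gamma=|\bar g|+(n-n_\sigma)/2$. We give a basis form of
degree $\ell$ in $H_\gamma$ the bidegree
$(a,b)=(n_\gamma-\ell+\age\gamma,\ \ell+\age\gamma)$. On $\cH_\xi$ we
have $\ell=|\bar h|+|M|$ and $n_\gamma=\#\supp\bar h+2|M|$, so that
\begin{equation}\label{eq:bidegree}
\begin{aligned}
a&=\#\supp\bar h+|\bar g|-|\bar h|+|M|+(n-n_\sigma)/2\,,\\
b&=|\bar g|+|\bar h|+|M|+(n-n_\sigma)/2\,.
\end{aligned}
\end{equation}

\begin{remark}
The group permutes our basis forms up to roots of unity. By
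Proposition~\ref{prop:basis}, the bigraded state spaces are therefore
unchanged if $H(f)$ is replaced by $\Omega(f)$. Over $\C$, Steenbrink's
description of the Hodge filtration on the Milnor fiber \cite{St}
identifies $\cH(A,G\rtimes S)$ with the bigraded space used in
\cite{EG3}. The \emph{E-function of level $[\sigma]$} is
\[
E^{[\sigma]}(A,G\rtimes S)(t,\bar t)=
\sum(-1)^{n_\gamma}t^{a-n/2}\,\bar t^{\,b-n/2}\,,
\]
summed over a homogeneous basis of that level.
\end{remark}

\section{Non-abelian Duality}

For $s,h\in G_{A^T}$ and $t,g\in G_A$ put
\begin{equation}\label{eq:beta}
\beta(s,h;t,g)=\pair{\sigma s}{g}-\pair{h+(1-\sigma)s}{t}
=\pair{\sigma s}{g+(1-\sigma)t}-\pair ht\,.
\end{equation}
The two expressions agree because $\pair{\sigma s}{\sigma t}=\pair st$.
Let $P_s$ be the operator on $\cH_\sigma(A)$ that multiplies
$H_{g\sigma}$ by $\ee(\pair sg)$. Likewise, let $P_t$ be the operator
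on $\cH_\sigma(A^T)$ that multiplies $H_{h\sigma}$ by $\ee(\pair ht)$.

\begin{proposition}\label{prop:delta}
There is an isomorphism
$\Delta\colon\cH_\sigma(A)\to\cH_\sigma(A^T)\otimes O_\sigma$ such that
\begin{equation}\label{eq:delta}
\Delta(t\cdot\omega_{\xi,g})=\sum_{s\in G_{A^T}/G_{A^T}^\sigma}
\ee\big(\beta(s,h;t,g)\big)\,s\cdot\omega_{\xi^T,h}\otimes o_\xi
\end{equation}
for all labels $\xi$, all reduced lifts $g,h$, and all $t\in G_A$. For
$t\in G_A$, $s\in G_{A^T}$ and $\tau\in S$ it satisfies
\begin{equation}\label{eq:intertwine}
\Delta\,t=P_{-t}\,\Delta\,,\qquad s\,\Delta=\Delta\,P_{-\sigma s}\,,
\qquad\tau\Delta=\Delta\tau\,.
\end{equation}
\end{proposition}

\begin{proof}
We have $\pair{\sigma s}g=\pair s{\sigma^{-1}g}$, and $\sigma^{-1}g$ is
again a reduced lift of $\bar g$. By the first expression for $\beta$
and Lemma~\ref{lem:sectors}(1) for $A^T$, each summand depends on
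$(s,h)$ only through $h+(1-\sigma)s$. So the sum is independent of $h$
and of the representatives $s$. By the second expression, the sum
multiplied by $\ee(\pair ht)$ depends on $(t,g)$ only through
$g+(1-\sigma)t$. Lemma~\ref{lem:sectors} now shows that
\eqref{eq:delta} defines a linear map
$\cH_\xi\to\cH_{\xi^T}\otimes O_\sigma$.

Up to non-zero factors in the rows and columns, the matrix of this map
has entries $\ee(-\pair{(1-\sigma)s}t)$. The group $(1-\sigma)G_{A^T}$
is the annihilator of $G_A^\sigma$. Therefore this matrix is the
character table of $G_A/G_A^\sigma$, and it is invertible.

The first identity in \eqref{eq:intertwine} is read off from the first
expression for $\beta$. The second follows from the other expression by
translating the summation variable. For the third, note that reordering
$\supp\bar h$ changes $\omega_{\xi,g}$ and $o_\xi$ by the same sign,
while reordering $\supp\bar g$ changes $\omega_{\xi^T,h}$ and $o_\xi$
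by the same sign. Thus \eqref{eq:delta} holds for all orderings. An
element $\tau$ preserves the pairing, and carries labels, reduced lifts
and orderings for $\sigma$ to those for $\tau\sigma\tau^{-1}$. It
therefore transforms one instance of \eqref{eq:delta} into another.
\end{proof}

\begin{theorem}[Non-abelian Berglund-H\"ubsch Duality]\label{thm:duality}
For every $S$-stable subgroup $G\subseteq G_A$, the map $\Delta$
restricts to level-preserving isomorphisms
\[
\cH^{a,b}(A,G\rtimes S)\cong\widetilde\cH^{\,n-a,b}(A^T,G^T\rtimes S)\,.
\]
\end{theorem}

\begin{proof}
The space $(\bigoplus_{g\in G}H_{g\sigma})^G$ consists of the vectors
of $\cH_\sigma(A)$ fixed by all $t\in G$ and all $P_s$ with $s\in G^T$.
By \eqref{eq:intertwine} and $\sigma G^T=G^T$, its image consists of
the vectors fixed by all $P_t$ with $t\in G$ and all $s\in G^T$. This
is $(\bigoplus_{h\in G^T}H_{h\sigma})^{G^T}\otimes O_\sigma$. Now sum
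over $\sigma$ and take $S$-invariants. The claim on bidegrees follows
from \eqref{eq:bidegree} and
\begin{equation}\label{eq:partition}
\#\supp\bar g+\#\supp\bar h+2|M|=n_\sigma\,.\qedhere
\end{equation}
\end{proof}

\begin{corollary}\label{cor:parity}
The following are equivalent.
\begin{enumerate}
\item $\dim(\K^n)^{\langle\sigma,\tau\rangle}\equiv n\pmod2$ for all
commuting $\sigma,\tau\in S$.
\item For every $S$-stable $G$ and all $a,b$, the spaces
$\cH^{a,b}(A,G\rtimes S)$ and $\cH^{n-a,b}(A^T,G^T\rtimes S)$ are
isomorphic level by level.
\end{enumerate}
When they hold, we have for every $\sigma\in S$
\[
E^{[\sigma]}(A,G\rtimes S)(t,\bar t)=
(-1)^nE^{[\sigma]}(A^T,G^T\rtimes S)(t^{-1},\bar t)\,.
\]
\end{corollary}

\begin{proof}
If $\tau$ commutes with $\sigma$, it permutes the $n_\sigma$ cycles of
$\sigma$ with $k=\dim(\K^n)^{\langle\sigma,\tau\rangle}$ orbits. So it
acts on $O_\sigma$ by $(-1)^{n_\sigma-k}$. Taking into account the case
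$\sigma=1$, we see that (1) holds if and only if the centralizer of
each $\sigma$ acts trivially on $O_\sigma$. In that case the sets of
cycles can be oriented $S$-invariantly, which identifies
$\widetilde\cH$ with $\cH$ and proves (2). By \eqref{eq:partition}, the
values of $n_\gamma$ on $\cH_\xi$ and $\cH_{\xi^T}$ add up to
$n_\sigma+2|M|\equiv n$. This gives the identity of E-functions.

Conversely, assume (2) for $G=0$. By Theorem~\ref{thm:duality} for
$A^T$, the spaces $\cH(A,S)$ and $\widetilde\cH(A,S)$ have the same
bigraded dimensions on each level. The part of lowest degree in
$H_\sigma$ is spanned by the volume form of $V_\sigma$, on which the
centralizer of $\sigma$ acts as on $O_\sigma$. This line always
contributes to $\widetilde\cH(A,S)$. So it contributes to $\cH(A,S)$,
and the action is trivial.
\end{proof}

The parity condition implies (1), so this proves
\cite[Conjecture 3]{EG3} for all $A$ and $S$ as in Section 2. The
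corresponding identities for reduced orbifold zeta functions and
reduced orbifold Euler characteristics follow by specialization
\cite[Section 1]{EG3}.

\section{Overconvergent Forms}

From now on $p$ is a prime not dividing $|S|\det A$, $\pi^{p-1}=-p$,
and $\K$ is obtained from $\Q_p(\pi)$ by adjoining the $(\det A)$-th
roots of unity. Let $\varphi$ be the automorphism of $\K$ over
$\Q_p(\pi)$ that raises these roots to the $p$-th power. A power series
is \emph{overconvergent} if it converges on a polydisc of radius
greater than $1$. By a theorem of Dwork, $\exp\pi(z^p-z)$ is
overconvergent (see \cite{Mon}). Define $H_\gamma^\dagger$ in the same
way as $H_\gamma$, using overconvergent forms. For diagonal $\gamma$,
the next statement corresponds to \cite[Lemma 8.1]{AP1}.

\begin{lemma}\label{lem:comparison}
The natural map $H_\gamma\to H_\gamma^\dagger$ is an isomorphism.
\end{lemma}

\begin{proof}
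After conjugation by $G_A$, the potential $f$ is
\eqref{eq:restriction}, and its coefficients are $p$-adic units. Let
$[v]$ be regular. The entries of $v$ lie in $(\det A)^{-1}\Z$. Put
$\|v\|=2+\max_i|v_i|$, using the archimedean absolute value. The first
step in the proof of Proposition~\ref{prop:basis} writes
\[
[v]=a_v[v_0]+d_f\eta_v\,,
\]
where $v_0$ lies in a fixed finite set and $\eta_v$ has degree
$O(\|v\|)$. Up to bounded factors, $a_v$ and the coefficients of
$\eta_v$ are products of at most $n$ numbers of the form
\[
\big(w(w+1)\cdots(w+k-1)\,\pi^{-k}\big)^{\pm1},
\]
where the $w+i$ are non-zero elements of $(\det A)^{-1}\Z$ of size at
most $\|v\|$. The number of them divisible by $p^r$ is $k/p^r+O(1)$,
and it is zero once $p^r>\|v\|\det A$. So their product has valuation
$k/(p-1)+O(\log\|v\|)$. Since $\ord_p\pi=1/(p-1)$, the $p$-adic sizes
of $a_v$ and of the coefficients of $\eta_v$ are bounded by a
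polynomial in $\|v\|$.

If $\sum b_v[v]$ is overconvergent, then $b_v$ decays exponentially.
Hence $\sum b_va_v[v_0]$ converges to a polynomial form and
$\sum b_v\eta_v$ is overconvergent. This proves surjectivity. The same
bound shows that the projection from polynomial forms to $H_\gamma$
extends continuously to forms on any closed polydisc of radius greater
than $1$. By continuity the extension kills the image of $d_f$, which
proves injectivity.
\end{proof}

Let $\Gamma_p$ be Morita's gamma function, the continuous function on
$\Z_p$ such that $\Gamma_p(k)=(-1)^k\prod_{0<i<k,\ p\nmid i}i$ for
positive integers $k$. For $v\in\Z_{(p)}\cap[0,1]$ write $pv=v'+j$,
where $0\le j<p$ is an integer and $v'\in[0,1]$. Thus $v'$ is the
fractional part of $pv$, except that $1'=1$. For a positive integer $m$
prime to $p$, set
\[
\lambda_m(v)=\frac{p\,(m^{p-1})^v}{(\pi m)^{j}\,\Gamma_p(v')}\,,
\qquad\lambda=\lambda_1\,,
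\]
where $(m^{p-1})^v$ is defined by $p$-adic continuity in $v$. Note that
$\lambda_m(0)=p$ and $\lambda_m(1)=1$. The next two lemmas are forms of
the Dwork-Boyarsky formula \cite{Boy} and of the Gauss multiplication
formula \cite{GK}. We prove them in the normalization that we need.

\begin{lemma}\label{lem:onevariable}
Let $E=\exp\pi m(z^p-z)$ and $L_b=z\frac d{dz}+b+\pi mz$. There is an
overconvergent series $u$ such that $pz^jE=\lambda_m(v)+L_{v'}u$.
\end{lemma}

\begin{proof}
Let $b\in\Z_p$ and $(b)_k=b(b+1)\cdots(b+k-1)$. The relation
$L_bz^k=(b+k)z^k+\pi mz^{k+1}$ gives
$z^k=(b)_k(-\pi m)^{-k}+L_bu_k$ with $\deg u_k<k$. A product of $r\ge1$
consecutive $p$-adic integers is divisible by $r!$, and
$|r!/\pi^r|_p\le pr$. So the constant and the coefficients of $u_k$ are
$O(k)$, uniformly in $b$. Summing, we get $pz^jE=\rho(b)+L_bu$, with
$u$ overconvergent and $\rho$ continuous on $\Z_p$.

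Define a functional on overconvergent series without constant term by
$\ell(z^k)=(k-1)!\,(-\pi m)^{-k}$. For every overconvergent $y$ we have
\[
\ell(L_0y)=-y(0)\,,\qquad L_0\big(y(z^p)E\big)=pE\cdot(L_0y)(z^p)\,.
\]
Let $w$ be a positive integer. Taking for $y$ a polynomial with
$L_0y=z^w$, we find $\ell(pz^{pw}E)=\ell(z^w)$. On the other hand, for
$b=pw-j$ we have $z^bL_bu=L_0(z^bu)$, so that
$\ell(pz^{pw}E)=\rho(b)\ell(z^b)$. Hence
\[
\rho(pw-j)=\frac{(w-1)!\,(-\pi m)^{(p-1)w-j}}{(pw-j-1)!}
=\frac{p\,(m^{p-1})^w}{(\pi m)^j\,\Gamma_p(pw-j)}\,,
\]
because $(pw-j-1)!=(-1)^{pw-j}p^{w-1}(w-1)!\,\Gamma_p(pw-j)$. By
continuity the outer terms agree for all $w\in\Z_p$, and we take $w=v$.
\end{proof}

\begin{lemma}\label{lem:multiplication}
For $v\in\Z_{(p)}\cap(0,1)$,
\[
\prod_{k=0}^{m-1}\lambda\Big(\frac{v+k}m\Big)=
\lambda_m(v)\prod_{k=1}^{m-1}\lambda\Big(\frac km\Big)\,.
\]
\end{lemma}

\begin{proof}
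Put $R(x)=\Gamma_p(x)^{-1}\prod_{k=0}^{m-1}\Gamma_p((x+k)/m)$. The map
$\theta\mapsto\theta'$ takes the numbers $(v+k)/m$ bijectively to the
numbers $(v'+k)/m$, and it permutes the numbers $k/m$. The exponent of
$\pi$ in $\lambda(\theta)$ is $\theta'-p\theta$. Therefore the quotient
of the two products is
\[
\frac{p\,R(0)}{\pi^j\,\Gamma_p(v')\,R(v')}\,.
\]
The ratio $\Gamma_p(x+1)/\Gamma_p(x)$ is $-x$ for units $x$, and $-1$
otherwise. So $R(x+1)/R(x)$ is $1/m$ for units, and $1$ otherwise. It
follows that $R(pw-j)=R(0)\,m^j(m^{p-1})^{-w}$ for positive integers
$w$, and by continuity for $w=v$.
\end{proof}

\section{The Two Frobenius Operators}

Let $F$ be the $\varphi$-semilinear endomorphism of forms on $\K^n$
induced by $x_i\mapsto x_i^p$. It commutes with $G_A\rtimes S$. It also
descends to each $V_\gamma$, whose ideal is generated by variables and
by binomials $x_i-\zeta x_j$ with $\varphi(\zeta)=\zeta^p$. The
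operator
\[
\Phi=\exp\big(\pi(FW_A-W_A)\big)\,F
\]
commutes with $d+\pi\,dW_A\wedge$. By Lemma~\ref{lem:comparison}, it
induces $\Phi\colon H_\gamma\to H_\gamma$.

Applying $\varphi$ to coefficients maps $H_{g\sigma}$ to
$H_{(pg)\sigma}$. On $H_\gamma$ we define
\[
\Phi^\vee=\Lambda(\gamma)\,\varphi\,,\qquad
\Lambda(\gamma)=\prod_{\theta\ne0}\lambda(\theta)\in\Q_p(\pi)^*\,,
\]
where $\theta$ runs over the non-zero phases of $\gamma$, with
multiplicity. The two operators are $\varphi$-semilinear and commute
with each other. We have $\Phi\delta=\delta\Phi$ and
$\Phi^\vee\delta=\varphi(\delta)\Phi^\vee$ for
$\delta\in G_A\rtimes S$. Hence both act on the state spaces. They act
on the twisted ones as well, by fixing the generators $o_\xi$ of
$O_\sigma$.

For a label $\xi=(\bar g,\bar h,M)$, put $\xi'=(\bar g,p\bar h,M)$ and
$\xi''=(p\bar g,\bar h,M)$. Multiplication by $p$ preserves supports,
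and we use the same orderings for all three labels. For $\bar u$ in
$G_B$ or $G_{B^T}$, put
$\lambda_\sigma(\bar u)=\prod_{c\in\supp\bar u}\lambda_{|c|}(\bar u_c)$.

\begin{proposition}\label{prop:frobenius}
For a reduced lift $g$ and $t\in G_A$,
\begin{align*}
\Phi(t\cdot\omega_{\xi,g})&=
p^{|M|}\lambda_\sigma(\bar h)\;t\cdot\omega_{\xi',g}\,,\\
\Phi^\vee(t\cdot\omega_{\xi,g})&=
\Lambda(\sigma)\lambda_\sigma(\bar g)\;(pt)\cdot\omega_{\xi'',pg}\,.
\end{align*}
\end{proposition}

\begin{proof}
We may assume $t=0$. Let $v=v(\bar h,M)$, so that $v'=v(p\bar h,M)$.
Writing $z_c$ for the monomials in \eqref{eq:restriction}, we have
\[
\Phi[v]=\prod_{c\in I}\Big(p\,z_c^{\,pv_c-v'_c}
\exp\pi|c|(z_c^p-z_c)\Big)\,[v']\,.
\]
For any overconvergent series $u$ in the $z_c$, the form
$(z_c\partial_{z_c}u+v'_cu+\pi|c|z_cu)[v']$ is exact by
\eqref{eq:rel1}. So Lemma~\ref{lem:onevariable} allows us to replace
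the factors, one at a time, by $\lambda_{|c|}(v_c)$. Each arrow of $M$
contributes $\lambda_m(1)\lambda_m(0)=p$, and the first formula
follows. The second amounts to
$\Lambda(g\sigma)=\Lambda(\sigma)\lambda_\sigma(\bar g)$, which is
Lemma~\ref{lem:multiplication} applied to the phases \eqref{eq:phases}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $A$ be a Berglund-H\"ubsch matrix, $S$ a group of permutations
commuting with $A$, and $p$ a prime not dividing $|S|\det A$. Let
$\varepsilon$ act on $\cH_\xi\subseteq\cH_\sigma(A)$ as the scalar
$p^{|M|}/\Lambda(\sigma)$. Then
\[
\Delta\Phi=\Phi^\vee\Delta\,\varepsilon\,,\qquad
\Delta\Phi^\vee=\Phi\Delta\,\varepsilon^{-1}\,,\qquad
\Delta\,\Phi\Phi^\vee=\Phi\Phi^\vee\Delta\,.
\]
In particular, these identities hold for the isomorphisms of state
spaces constructed in Theorem~\ref{thm:duality} and
Corollary~\ref{cor:parity}.
\end{theorem}

\begin{proof}
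The function $\beta$ is bilinear in the pairs $(s,h)$ and $(t,g)$.
Hence
\[
\varphi\big(\ee(\beta(s,h;t,g))\big)
=\ee\big(\beta(ps,ph;t,g)\big)=\ee\big(\beta(s,h;pt,pg)\big)\,.
\]
Apply $\Phi^\vee$ to \eqref{eq:delta}, using
Proposition~\ref{prop:frobenius} for $A^T$ and the middle expression.
Since $ph$ is a reduced lift of $p\bar h$, and $s\mapsto ps$ permutes
$G_{A^T}/G_{A^T}^\sigma$, we get
\[
\Phi^\vee\Delta(t\cdot\omega_{\xi,g})=
\Lambda(\sigma)\lambda_\sigma(\bar h)\,\Delta(t\cdot\omega_{\xi',g})\,.
\]
Applying $\Phi$ instead, and using the last expression, gives
\[
\Phi\Delta(t\cdot\omega_{\xi,g})=
p^{|M|}\lambda_\sigma(\bar g)\,\Delta\big((pt)\cdot\omega_{\xi'',pg}\big)\,.
\]
Comparison with Proposition~\ref{prop:frobenius} for $A$ proves the
first two identities. The operators $\Phi$ and $\Phi^\vee$ preserve
$\sigma$ and $M$, and $\varphi$ fixes the eigenvalues of $\varepsilon$.
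So both commute with $\varepsilon$, and the third identity follows.
\end{proof}

\begin{remark}
Let $S$ be trivial. Then \eqref{eq:delta} has a single term, and
$\Delta$ is the usual monomial mirror map up to normalization. Both
operators are linear on the $\Q_p(\pi)$-span of the forms
$\omega_{\xi,g}$. In the complex of \cite{AP1}, each coordinate moved
by $g$ contributes, through the variables $y$, the one-variable complex
of Lemma~\ref{lem:onevariable} with $m=1$ and $v=g_i$. The operators of
that paper are accordingly
\[
H({\rm Fr}_A)=p^{\,n-n_g}\,\Phi\Phi^\vee\,,\qquad
H({\rm TFr}_A)=p^{\,n/2-|M|}\,\Phi\Phi^\vee\,.
\]
Since $\Delta$ preserves $|M|$, the third identity becomes the relation
of \cite[Theorem 9.5]{AP1}, now for all $p\nmid\det A$.
\end{remark}

\section{Counting Points}

In this section $S$ is trivial, $n\ge3$, and $\sum q_i=1$. Write
$q_i=w_i/d$, where $d$ is the least common denominator. Let
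$G\subseteq G_A$ contain $J=(q_1,\ldots,q_n)$, and assume that $|g|$ is
an integer for all $g\in G$. Assume also that
$p\nmid2w_1\cdots w_n\det A$, and let $q=p^\nu$.

View $G$ as a diagonalizable subgroup of $\Gm^n$ over $\F_q$. Let
$\widehat G$ be generated by $G$ and the torus
$\{(t^{w_1},\ldots,t^{w_n})\}$. This group multiplies $W_A$ by a
character $\chi$ with kernel $G$, and our assumptions give $\chi=\det$.
The variety $U=\{W_A=0\}\setminus\{0\}$ is smooth by
Remark~\ref{rem:smooth}, and $X=U/\widehat G$ is the coarse space of
the Berglund-H\"ubsch orbifold. Let $Y\to X$ be a crepant resolution
defined over $\F_q$.

For $\theta\in\Theta=G+\Q w\subseteq(\Q/\Z)^n$, let $V_\theta$ be the
coordinate subspace on which $x_i=0$ whenever $\theta_i\ne0$, and let
$n_\theta$ be its dimension. The entries of $A\theta$ have a common
value $\chi(\theta)\in[0,1)$, which is zero exactly on $G$. Put
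\[
X_\theta=(U\cap V_\theta)/\widehat G\,,\qquad
\alpha(\theta)=|\theta|-\chi(\theta)\,.
\]
The first lemma is a case of the McKay correspondence; compare
\cite{Ya,Ro}. We prove it by Batyrev's method \cite{Ba}.

\begin{lemma}\label{lem:mckay}
$\#Y(\F_q)=\sum_{\theta\in\Theta}q^{\alpha(\theta)}\,\#X_\theta(\F_q)$.
\end{lemma}

\begin{proof}
Let $x\in X(\F_q)$, and choose a geometric point $u\in U$ above it.
Frobenius sends $u$ to $cu$ for some $c\in\widehat G$. Choose a
geometric point $b$ of $\Gm^n$ with $b^{q-1}=c$. Then $b^{-1}U$, its
point $b^{-1}u$, and the quotient map $b^{-1}U\to X$ are defined over
$\F_q$. The stabilizer $D$ of $u$ is finite and diagonalizable, of
order prime to $p$. By the \'etale slice theorem, $(X,x)$ and $(T/D,0)$
have a common \'etale neighborhood with residue field $\F_q$. Here $T$
is the normal space to the orbit in $b^{-1}U$, and
$\F_q^n\cong T\oplus1\oplus\chi$ as representations of $D$. Since
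$n\ge3$, the variety $U$ is geometrically irreducible and meets
$\Gm^n$, so $D$ acts faithfully on $T$. It acts with determinant $1$
because $\chi=\det$. Thus $T/D$ is a split toric variety of dimension
$r=n-2$, whose canonical sheaf is generated by the volume form of $T$.

Let $L\supseteq\Z^r$ be its cocharacter lattice. The points
$\eta\in L\cap[0,1)^r$ correspond to the $\theta\in\Theta$ with
$x\in X_\theta$, and the decomposition of $\F_q^n$ gives
$|\eta|=\alpha(\theta)$.

A local generator of the canonical sheaf defines a measure on the
$\F_q[[t]]$-points of $X$ that reduce to $x$. By crepancy and Weil's
formula for the volume of a smooth scheme \cite{We}, the total mass is
$q^{-r}\#Y_x(\F_q)$, where $Y_x$ is the fiber over $x$. On $T/D$,
almost every such point has a valuation vector $\eta'\in L$ with
positive entries, and those with a given $\eta'$ have mass
$(1-q^{-1})^rq^{-|\eta'|}$. Summing the geometric series and putting
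$\eta=(1,\ldots,1)-\eta'$, we obtain
\[
\#Y_x(\F_q)=\sum_{\eta'\in L\cap(0,1]^r}q^{\,r-|\eta'|}
=\sum_{\theta\,:\,x\in X_\theta}q^{\alpha(\theta)}\,.
\]
It remains to sum over $x$.
\end{proof}

Fix a non-trivial additive character $\psi$ of $\F_q$. For $g\in G$ let
\[
\Sigma_g=\sum_{x\in(V_g/G)(\F_q)}\psi(W_A(x))\,.
\]
The cancellation in the next proof is a numerical form of the diagram
argument of Chiodo and Ruan \cite{CR}.

\begin{lemma}\label{lem:telescope}
$\#Y(\F_q)=\sum_{g\in G}q^{\age g-1}\,\Sigma_g$.
\end{lemma}

\begin{proof}
The quotient $V_\theta/G$ has $q^{n_\theta}$ rational points, as one
sees by stratifying it by split tori. The fibers of
$(U\cap V_\theta)/G\to X_\theta$ are orbits of $\widehat G/G\cong\Gm$
with finite stabilizers, so each fiber over a rational point has $q-1$
rational points.

If $\theta\notin G$, then $W_A$ vanishes on $V_\theta$. If
$\theta\in G$, the action of $\Gm$ shows that the non-zero fibers of
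$W_A$ on $(V_\theta/G)(\F_q)$ have a common size $N_1$. The size $N_0$
of the zero fiber is then determined by $N_0+(q-1)N_1=q^{n_\theta}$ and
$N_0-N_1=\Sigma_\theta$. We find
\[
\#X_\theta(\F_q)=\frac{q^{k(\theta)}-1}{q-1}+
\begin{cases}\Sigma_\theta/q&\text{if }\theta\in G\,,\\
0&\text{otherwise}\,,\end{cases}
\]
where $k(\theta)=n_\theta-1$ on $G$ and $k(\theta)=n_\theta$ elsewhere.

The group $G+\R w\subseteq(\R/\Z)^n$ is a disjoint union of circles,
oriented by $w$. Since $\sum w_i=d$, the formula for $\alpha$ defines a
right-continuous step function on each circle. Its left limit at
$\theta$ is $\alpha(\theta)+k(\theta)$. Therefore the sum
$\sum_\theta q^{\alpha(\theta)}(q^{k(\theta)}-1)$ telescopes to zero,
and Lemma~\ref{lem:mckay} gives the result.
\end{proof}

For $g\in G$, let $H_g^0$ be the $\Q_p(\pi)$-span of the forms
$\omega_{\xi,g}$ with $\xi=(g,h,M)$ and $h\in G^T$. These forms are a
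basis of the $G$-invariant part of $H_g$, and $\Phi$ is a linear
automorphism of $H_g^0$.

\begin{theorem}\label{thm:count}
Under the assumptions of this section,
\[
\#Y(\F_{p^\nu})=\sum_{g\in G}(-1)^{n_g}\operatorname{Tr}
\Big(\big(p^{\,\age g+n_g-1}\,\Phi^{-1}\big)^\nu\Bigm|H_g^0\Big)\,.
\]
\end{theorem}

\begin{proof}
For $a\in[0,1)$ with $(q-1)a\in\Z$, let
$\fg(a)=\sum_{z\in\F_q^*}\psi(z)\hat z^{-(q-1)a}$, where $\hat z$ is
the Teichm\"uller lift. Then $\fg(0)=-1$, and for $z\ne0$
\[
\psi(z)=(q-1)^{-1}\sum_a\fg(a)\,\hat z^{(q-1)a}\,.
\]
For the character $\psi$ attached to $\pi$ and for $a\neq0$, the
Gross-Koblitz formula \cite{GK} states that
\begin{equation}\label{eq:GK}
-\fg(a)=\prod_{i=0}^{\nu-1}\pi^{(p-1)\{p^ia\}}\,\Gamma_p(\{p^ia\})
=\prod_{i=0}^{\nu-1}\frac p{\lambda(\{p^ia\})}\,.
\end{equation}
Here braces denote fractional parts, and the exponents of $\pi$ are to
be added, their sum being an integer.

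Fix $g\in G$, and let $I$ be the complement of $\supp g$. Stratify
$V_g/G$ by the split tori $\Gm^L/G$ with $L\subseteq I$. On such a
stratum the non-zero monomials are the $z_i$ with $i\in L'$, where $L'$
is obtained from $L$ by removing the tails of the arrows leaving $L$.
Expand each $\psi(z_i)$ as above. A character
$\prod_{i\in L'}\hat z_i^{(q-1)h_i}$ is trivial on the rational points
of the stratum if and only if $A^Th$ is a character of $\Gm^L/G$, that
is, $h\in G^T$. So the stratum contributes to $\Sigma_g$ the amount
\[
(q-1)^{|L|-|L'|}\sum_h\ \prod_{i\in L'}\fg(h_i)\,,
\]
where $h\in G^T$, $(q-1)h=0$, and $\supp h\subseteq L'$. As $\supp h$
is closed, the last condition is equivalent to $\supp h\subseteq L$.

Now fix $h$ and put $P=I\setminus\supp h$. The total coefficient of
$\prod_{i\in\supp h}\fg(h_i)$ is
\[
\sum_{L_0\subseteq P}(-1)^{|L_0|}(1-q)^{e(L_0)}\,,
\]
where $e(L_0)$ counts the arrows from $L_0$ to $P\setminus L_0$. Expand
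the power as $\sum(-q)^{|M|}$ over the sets $M$ of such arrows. The
arrows in $M$ are pairwise disjoint. For fixed $M$, the sum of
$(-1)^{|L_0|}$ over the sets $L_0$ that contain all tails and no heads
is $(-1)^{|M|}$ if $M$ covers $P$, and zero otherwise. Hence
\[
\Sigma_g=(-1)^{n_g}\sum q^{|M|}\prod_{i\in\supp h}\big(-\fg(h_i)\big)\,,
\]
summed over the labels $(g,h,M)$ with $h\in G^T$ and $qh=h$. Here we
used $n_g=\#\supp h+2|M|$. By Proposition~\ref{prop:frobenius} and
\eqref{eq:GK}, the summands are the non-zero diagonal entries of
$(p^{n_g}\Phi^{-1})^\nu$ on $H_g^0$. The theorem now follows from
Lemma~\ref{lem:telescope}.
\end{proof}

\begin{remark}
Suppose that $\det A$ divides $p-1$. Then $p>\det A\ge d>w_i$, so the
theorem applies. Moreover $\Phi$ is diagonal, and with $v=v(h,M)$ we
obtain
\[
\#Y(\F_{p^\nu})=\sum_{(g,h,M)}(-1)^{n_g}
\Big(p^{\,\age g-1}(-p)^{|v|}\prod_i\Gamma_p(v_i)\Big)^\nu,
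\]
summed over the labels with $g\in G$ and $h\in G^T$. This is
\cite[Conjecture 4.1]{AP2} for $\nu=1$, and its extension
\cite[Conjecture 3.1]{AP3} for all $\nu$, under the hypothesis
$\sum q_i=1$ made in the former. The multiplicity
$\delta(\gamma,\lambda)$ of those papers is the number of matchings
$M$, which can exceed one when there are loops of even length.
\end{remark}

\section{Examples}

\begin{example}
Let $W_A=x_1^4+x_2^4$, $S=\langle\sigma\rangle$ with $\sigma=(12)$, and
$G=\langle J\rangle$ with $J=(\frac14,\frac14)$. Then $B=(4)$, and
$G^T$ is generated by $(\frac14,\frac34)$. The level $\sigma$ of
$\cH(A,G\rtimes S)$ is spanned by $\omega_{\xi,J}$ and
$\omega_{\xi,-J}$, where $\xi=(\frac12,0,\emptyset)$. Both sectors have
fixed space $0$. On the mirror side, $\omega_{\xi^T,0}$ is the form
$x\,dx$ on the diagonal, where the potential is $2x^4$. With
$i=\ee(\frac14)$ and $\eta_k=(\frac k4,0)\cdot\omega_{\xi^T,0}$,
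\[
\Delta(\omega_{\xi,\pm J})=
(\eta_0\pm i\eta_1-\eta_2\mp i\eta_3)\otimes o_\xi\,.
\]
The phases of $J\sigma$ are $\frac14$ and $\frac34$. The second
identity of Theorem~\ref{thm:main} thus reads
$\lambda(\frac14)\lambda(\frac34)=\lambda(\frac12)\lambda_2(\frac12)$,
or
\[
\Gamma_p(\tfrac12)^2=\Big(\frac2p\Big)\,
\Gamma_p(\tfrac14)\,\Gamma_p(\tfrac34)\,.
\]
The Legendre symbol comes from the coefficient of $2x^4$.
\end{example}

\begin{example}
Let $W_A=x_1^8+\cdots+x_8^8$, and let $S=(\Z/2\Z)^3$ permute the
variables simply transitively. The fixed space of $S$ is a line, so the
parity condition fails. However, a subgroup with two generators has
$8$, $4$ or $2$ orbits. By Corollary~\ref{cor:parity} and
Theorem~\ref{thm:main}, the untwisted state spaces are mirror to each
other for every $S$-stable $G$, compatibly with $\Phi\Phi^\vee$ at
every odd prime. The full parity condition is therefore not necessary
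for the duality of state spaces.
\end{example}

\begin{example}
Let $W_A=x_1^2x_2+x_2^2x_3+x_3^3$ and $G=\langle J\rangle$, so that
$Y=X$ is a plane cubic, and let $p\ge5$. The labels that occur are
$(\pm J,0,\emptyset)$ and $(0,\pm h,\emptyset)$, where
$h=(\frac12,\frac14,\frac14)$. If $q\equiv3\pmod4$, then $\Phi^\nu$
exchanges the last two, and Theorem~\ref{thm:count} gives
$\#X(\F_q)=q+1$. For $q=7$ this agrees with the $8$ points found by
enumeration in \cite{AP3}, where this curve is used to show that the
formula with a single product of gamma values per label cannot hold for
all primes.
\end{example}

\end{document}
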